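\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\renewcommand{\Re}{\mathrm{Re}\,}
\renewcommand{\Im}{\mathrm{Im}\,}
\newcommand{\cD}{\mathcal D}
\newcommand{\cF}{\mathcal F}

\title{The frozen phase of a holographic superconducting ring:\\ an analytic solution at large $N$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Simulations show that a quenched holographic superconducting ring ends with a smooth random phase. Its two-point function has been known only numerically, apart from a short-distance expansion with a measured coefficient. We determine the law of the whole phase profile in the weak-noise, or large $N$, limit. A derivative expansion of the nonlinear bulk equations gives $\theta=\arg Z-\beta\ln|Z|$, where $Z$ is an explicit Gaussian field and $\beta$ is the ratio of frequency to growth rate of the unstable quasinormal mode. The expansion has no secular terms. It needs one spectral condition, which we prove in an interval of temperatures below $T_c$. The two-point function follows in closed form at all scaled distances. It is hypergeometric, with a Gaussian tail, and it leaves the origin as $r^2\ln r$ instead of quadratically. We also obtain the distribution of the trapped gauge field and the variance of the winding number for any scaled circumference.
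\end{abstract}

\section{Introduction}

A ring cooled through a continuous $U(1)$ transition traps a random winding number. The Kibble-Zurek mechanism (KZM) \cite{Kibble,Zurek} estimates its variance from the size of the domains that choose their phases independently. It does not say what the phase looks like along the ring when the evolution is over.

Holographic superconductors \cite{HHH} allow this question to be posed at strong coupling. Quenched rings were simulated in \cite{Sonner,Xia}. Li, Shi and Zhang \cite{LSZ} compared two boundary conditions for the bulk gauge field. With the Dirichlet condition (a superfluid) the final phase is linear in $x$. With the Neumann condition (a superconductor) it is a random function, screened by the gauge field $a_x$. They found numerically that the correlation function of the superconductor decays quickly, and derived $G(r)/|O|^2\simeq1-\langle a_x^2\rangle r^2/2$, with $\langle a_x^2\rangle$ taken from the simulation. The later ring studies that we know of, such as \cite{Period,Junction}, are also numerical and leave the law of this function open.

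Here we compute that law when the noise amplitude $\eta$ is small, as it is at large $N$. The main result is
\begin{equation}\label{main}
\theta(x)=\arg Z(x)-\beta\ln|Z(x)|+\text{const}+O(\ell^{-2}),\qquad a_x=\partial_x\theta .
\end{equation}
The field $Z$ is complex Gaussian, with covariance $C(r)$ equal to the periodic version of $e^{-r^2/2\ell^2}$. If the unstable mode of the normal state behaves as $e^{st+ikx}$, with $s(0)=\gamma+i\Omega$ and $\Re s=\gamma-\cD k^2+\dots$, then $\beta=\Omega/\gamma$ and $\ell^2\simeq(4\cD/\gamma)\ln(1/\eta)$. Eq.~\eqref{main} fixes every correlation function of the final condensate. In particular,
\begin{equation}\label{G}
\frac{G(r)}{|O|^2}=\frac{\pi(1+\beta^2)}{4\cosh(\pi\beta/2)}\;C(r)\;
{}_2F_1\!\left(\frac{1+i\beta}{2},\frac{1-i\beta}{2};2;C(r)^2\right).
\end{equation}

Several ingredients are borrowed. The logarithmically long linear stage of a holographic quench was identified in \cite{CGL}. Writing an ordered field as a local function of a Gaussian field is a familiar approximation in phase ordering \cite{KYG}. It gives the Bray-Puri-Toyoki function \cite{BP}, which is \eqref{G} at $\beta=0$. It has been examined for the complex Ginzburg-Landau equation in \cite{DPC} and used for winding numbers in \cite{Weir}. The combination $\arg Z-\beta\ln|Z|$ is familiar as the asymptotic phase of a nonlinear oscillator \cite{Kuramoto}. Our contribution is to derive \eqref{main} from the nonlinear bulk equations, and to show that the Neumann condition makes it the final state. The $\beta$ term is important: near $T_c$ one has $\beta\approx3.1$, which lowers the tail of $G$ by a factor of six.

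Propositions 1--3 below are proved. Eq.~\eqref{main} is derived from them by an asymptotic expansion of the kind used in the fluid/gravity correspondence \cite{BHMR}. We show that every order stays bounded as $t\to\infty$, but we do not prove a bound on the remainder. The statistical formulas are exact consequences of the leading term.

Section \ref{setup} describes the model and its ground states. Section \ref{dynamics} derives \eqref{main}. Section \ref{statistics} treats the gauge field and the winding number, and Section \ref{twopoint} the two-point function. Section \ref{conclusion} concludes, and two proofs are given in the Appendix.

\section{Holographic model}\label{setup}

We use the probe Abelian-Higgs model of \cite{LSZ}, with $m^2=-2$, on
\begin{equation}
ds^2=z^{-2}\left(-f\,dt^2-2\,dt\,dz+dx^2+dy^2\right),\qquad f=1-z^3,\qquad x\sim x+L .
\end{equation}
The fields do not depend on $y$, and $A_z=A_y=0$. A prime denotes $\partial_z$. Set $\Psi=z\Phi$, $D_\mu=\partial_\mu-iA_\mu$, $E=-A_t'$, $B=A_x'$ and $J=fB-F_{tx}$. The equations of motion are
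\begin{align}
2\partial_t\Phi'&=(f\Phi')'+2iA_t\Phi'-(z+iE)\Phi+D_x^2\Phi,\label{eP}\\
2\partial_tB&=(fB)'-\partial_xE+2\,\Im(\Phi^*D_x\Phi),\label{eB}\\
E'+\partial_xB&=2\,\Im(\Phi^*\Phi'),\label{gauss}\\
\partial_tE+\partial_xJ&=2\,\Im[\Phi^*(f\Phi'-D_t\Phi)].\label{cons}
\end{align}
Given the first three, the last holds everywhere if it holds at $z=0$.

\medskip\noindent{\bf Boundary conditions:}
The fields are regular at the horizon $z=1$, where $A_t=0$. At $z=0$ we set $\Phi=0$ and read off the order parameter $O=\Phi'$, the gauge field $a_\mu=A_\mu$, the charge density $\rho=E$ and the current $J$. The superfluid has $a_x=0$. The superconductor has $J|_{z=0}=0$ and uniform $\rho$.\footnote{Ref.~\cite{LSZ} writes the Neumann condition as $B|_{z=0}=0$, which is the same in equilibrium. Out of equilibrium the covariant form is needed: with $\Phi=0$, any $A_x=a_x(t)$ solves the equations and has $B=0$.}

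\medskip\noindent{\bf Quench protocol:}
Charge is injected uniformly so that $T/T_c=\sqrt{\rho_c/\rho}=1-t/\tau_Q$, which adds a source $\dot\rho$ to \eqref{cons}. The ramp stops at $\rho=\rho_f$. The initial scalar field is $\eta$ times a smooth, short-range correlated Gaussian field, whose law is invariant under translations, reflection and $U(1)$ rotations. We assume that it excites the unstable mode at $k=0$. Thermal noise makes $\eta$ an inverse power of $N$. We let $\eta\to0$, first at fixed $\tau_Q$ and later for slow ramps.

\medskip\noindent{\bf Ground states:}
The usual nodeless condensate is $A_t=\phi(z)$, $\Phi=\Phi_s\equiv\psi\,e^{-i\int_0^zv}$, where $v=\phi/f$, $\psi>0$ on $(0,1]$ and
\begin{equation}\label{static}
(f\psi')'+(fv^2-z)\psi=0,\qquad \phi''=2\psi^2\phi/f,\qquad \phi'(0)=-\rho .
\end{equation}
Write $\mu=\phi(0)$ and $E_s=-\phi'$. On an ingoing slice the free energy is
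\begin{equation}
\cF=\oint dx\int_0^1dz\left[f|\Phi'|^2+|D_x\Phi|^2+z|\Phi|^2+\tfrac12E^2+\tfrac12fB^2\right].
\end{equation}
It cannot increase after the ramp, since neither boundary condition does work \cite{TWZ}. Yu \cite{Yu} showed in AdS$_5$ that a nodeless condensate minimizes the energy on static slices, and left the horizon-crossing functional open. That is the version we need.

\begin{prop}\label{p1}
Let a configuration obey \eqref{gauss}, with $\Phi|_{z=0}=0$ and total charge $\rho L$. Put $w=\Phi/\Phi_s$. Then
\begin{equation}\label{squares}
\cF-\cF_s=\oint dx\int_0^1dz\left[f\psi^2|w'|^2+\psi^2|D_xw|^2+\tfrac12(E-E_s)^2+\tfrac12fB^2\right],
\end{equation}
where $\cF_s$ is the free energy of the condensate. The minimizers are exactly
\begin{equation}\label{ground}
\Phi=e^{i\theta(x)}\Phi_s(z),\qquad A_t=\phi(z),\qquad A_x=\partial_x\theta .
\end{equation}
\end{prop}

\begin{proof}
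Multiply \eqref{gauss} by $\phi$ and integrate by parts. This gives $\iint E_sE=\mu\rho L+\iint2\phi\,\Im(\Phi^*\Phi')$. Insert it in $\frac12E^2=\frac12(E-E_s)^2+E_sE-\frac12E_s^2$. The radial scalar terms of $\cF$ become
\[
f|\Phi'+iv\Phi|^2+(z-fv^2)|\Phi|^2=f\psi^2|w'|^2+(f\psi\psi'|w|^2)',
\]
by \eqref{static}. The total derivative integrates to zero. This proves \eqref{squares} up to a constant, which is fixed by evaluating on the condensate. If the right side vanishes, then $w=w(x)$, $B=0$ and $E=E_s$. Eq.~\eqref{gauss} then gives $|w|=1$, and $D_xw=0$ gives $A_x=\partial_x\arg w$.
\end{proof}

For the superconductor, \eqref{ground} is an exact solution for every $\theta(x)$, with velocity ${\bf u}=\partial_x\theta-a_x=0$. So the free energy cannot select $\theta(x)$, and we must follow the dynamics.

\section{Quench dynamics \& the frozen phase}\label{dynamics}

\noindent{\bf Linear growth:}
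In the normal state $A_t=\rho(1-z)$, a mode $\Phi=e^{st+ikx}\chi(z)$ obeys
\begin{equation}\label{qnm}
2s\chi'=-(H_\rho+k^2)\chi,\qquad H_\rho=-(\partial_z+iv_\rho)f(\partial_z+iv_\rho)+z-fv_\rho^2,
\end{equation}
with $v_\rho=\rho(1-z)/f$. The operator $H_\rho$ is unitarily equivalent to $-\partial_zf\partial_z+z-fv_\rho^2$. Its first eigenvalue crosses zero at $\rho_c$ and its second at some $\rho_e>\rho_c$. The published values are $\rho_c\approx4.06$ and $\rho_e\approx9.2$ \cite{Wang}, so $\rho_e$ corresponds to $T\approx0.66\,T_c$. We use the following condition.

\begin{quote}
{\bf (C)} $\rho_c<\rho_f<\rho_e$, and the largest growth rate at $\rho_f$ is attained only at $k=0$, by one simple mode, with $s(0)=s_0=\gamma+i\Omega$, $\Re s(k)=\gamma-\cD k^2+O(k^4)$ and $\gamma,\cD>0$.
\end{quote}

\begin{prop}\label{p2}
Condition (C) holds for all $\rho_f$ in an interval above $\rho_c$. Let $\psi_c$ be the modulus of the critical zero mode. As $\rho_f\to\rho_c$, the quantities $\beta=\Omega/\gamma$ and $\cD$ tend to
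\begin{equation}\label{betac}
\beta_c=\frac{2\rho_c}{\psi_c(1)^2}\int_0^1\frac{\psi_c^2\,dz}{1+z+z^2}>0,\qquad
\cD_c=\frac{\int_0^1\psi_c^2\,dz}{\psi_c(1)^2(1+\beta_c^2)} .
\end{equation}
\end{prop}

The proof is in the Appendix. By \eqref{pert} there, the residue of the critical pole in $\omega=is$ is a real multiple of $-\beta_c+i$. The residue $-2.545+0.825i$ computed in \cite{AKL} therefore gives $\beta_c\approx3.1$.

As $\eta\to0$ the evolution is still linear long after the ramp has ended. The amplitude of the dominant mode is then a Gaussian field with spectrum $\eta^2S(k)e^{2t\Re s(k)}$. The factor $S$ contains the seeds and the ramp and does not depend on $\eta$. Let $t_*$ be the time at which this linear amplitude would reach unit variance, and let $Z(x)$ be its value then. Define $\ell$ by
\begin{equation}\label{ell}
\ell^2=4\cD t_*,\qquad t_*=\gamma^{-1}\ln(1/\eta)+O(\ln\ln(1/\eta)).
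\end{equation}
We take the limit at fixed $L/\ell$. Only $k=O(1/\ell)$ contributes, so $S(k)\to S(0)$ and $k^4t_*\to0$. The covariance of $Z$ becomes
\begin{equation}\label{cov}
C(r)=\langle Z(r)^*Z(0)\rangle=\frac{\sum_ne^{-k_n^2\ell^2/2}\cos k_nr}{\sum_ne^{-k_n^2\ell^2/2}},\qquad k_n=\frac{2\pi n}{L}.
\end{equation}
For $L\gg\ell$ this is $e^{-r^2/2\ell^2}$. In the window $1\ll t_*-t\ll\ell^2$ we have, to leading order,
\begin{equation}\label{early}
\Phi=Z(x)\,e^{s_0(t-t_*)}\chi(z),\qquad A_x=0 .
\end{equation}
The field enters the nonlinear stage varying only on the long scale $\ell$.

\medskip\noindent{\bf Homogeneous condensation:}
The starting point of the expansion is the $x$-independent problem. The next statement is also proved in the Appendix. Linear stability of the condensate was studied earlier in \cite{Kanno,Yu}.

\begin{prop}\label{p3}
Assume (C).

(a) There is a homogeneous solution $\Phi_H(\tau,z)$, with $A_x=0$, such that $\Phi_H=e^{s_0\tau}\chi+O(e^{3\gamma\tau})$ as $\tau\to-\infty$. As $\tau\to+\infty$ it converges exponentially to $e^{i\delta}\Phi_s$, for a constant $\delta$.

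(b) Every homogeneous linear perturbation of $\Phi_s$ at fixed $\rho$ converges exponentially to a real multiple of $i\Phi_s$.

(c) Every solution of $2\partial_\tau U'=(fU')'-2\psi^2U$ with $U'=\partial_\tau U$ at $z=0$ decays exponentially.

Parts (b) and (c) hold for any nodeless condensate, without (C).
\end{prop}

\noindent{\bf Superconductor:}
A smooth complex Gaussian field on a circle almost surely has no zeros. We may therefore define
\begin{equation}
t_0(x)=t_*-\gamma^{-1}\ln|Z|,\qquad \vartheta(x)=\arg Z-\beta\ln|Z|,\qquad \tau=t-t_0(x).
\end{equation}
Then $Ze^{s_0(t-t_*)}=e^{i\vartheta}e^{s_0\tau}$ identically. So \eqref{early} is the early-time form of $e^{i\vartheta}\Phi_H(\tau,z)$: every point follows the same orbit, with its own delay and phase. A point with larger $|Z|$ condenses earlier and spends less time rotating at frequency $\Omega$. This is the origin of the $\beta$ term.

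It remains to show that gradients do not change this phase at late times. Write
\begin{equation}
\Phi=e^{i\vartheta}\left(\Phi_H+\Phi_2+\Phi_4+\dots\right),\qquad A_x=\partial_x\vartheta+U_1+U_3+\dots,
\end{equation}
and expand $A_t=A_{t,H}+\dots$ in even orders. The subscript counts powers of $1/\ell$, and reflection symmetry removes the other terms. In the variables $(\tau,z,x)$ the derivative $\partial_x$ is replaced by $\nabla=\partial_x-(\partial_xt_0)\partial_\tau$, which is of first order. The zeroth-order equations hold by construction.

At first order, \eqref{eB} and $J|_{z=0}=0$ give
\begin{align}
2\partial_\tau U_1'-(fU_1')'+2|\Phi_H|^2U_1&=(\partial_xt_0)\left[\partial_\tau E_H-2\,\Im(\Phi_H^*\partial_\tau\Phi_H)\right],\label{U1}\\
(U_1'-\partial_\tau U_1)\big|_{z=0}&=(\partial_xt_0)\,\partial_\tau A_{t,H}\big|_{z=0}.\label{U1bc}
\end{align}
As $\tau\to-\infty$, the sources and $|\Phi_H|^2$ are $O(e^{2\gamma\tau})$, and matching to \eqref{early} requires $U_1\to-\partial_x\vartheta$. As $\tau\to+\infty$, the sources and $|\Phi_H|^2-\psi^2$ decay exponentially by Proposition \ref{p3}(a). Part (c) then gives $U_1\to0$ exponentially. Thus $A_x\to\partial_x\vartheta$, and the gradient of the phase is screened in a time of order one.

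At second order, $\Phi_2$ obeys the homogeneous equations linearized about $\Phi_H$. There is a source $(\nabla-iU_1)^2\Phi_H$ in \eqref{eP} and a source $\nabla U_1'$ in \eqref{gauss}, while $\rho$ receives no correction. The early-time data are fixed by the $k^2$ terms of the linear solution, which are $O(\ell^{-2}|\tau|e^{\gamma\tau})$. Every term in the sources contains $U_1$ or a $\tau$-derivative of $\Phi_H$, so the sources decay exponentially at late times. By Proposition \ref{p3}(b), $\Phi_2\to i\theta_2(x)e^{i\delta}\Phi_s$ with a finite $\theta_2=O(\ell^{-2})$.

Higher orders follow by induction. Suppose that through order $n$ the fields approach a configuration \eqref{ground} exponentially. Absorb its phase, and the gradient of that phase, exactly into the ansatz. The source at order $n+1$ is the residual of this truncated solution. It decays exponentially, because \eqref{ground} is an exact solution for any $\theta(x)$. If $n+1$ is odd, the new term decays by (c). If $n+1$ is even, it tends to a finite phase shift by (b). Hence no secular term occurs at any order, and the final state is \eqref{ground} with
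\[
\theta=\vartheta+\delta+O(\ell^{-2}).
\]
This is \eqref{main}.

The coefficients of the expansion are polynomials in derivatives of $\ln|Z|$ and $\arg Z$. The error is therefore uniform on realizations for which $\min|Z|$ is bounded below and the scaled derivatives of $Z$ are bounded above. At fixed $L/\ell$ these have probability as close to one as we like, so \eqref{main} determines the limiting law. Modes with $k=O(1)$ are suppressed by a power of $\eta$ and lie beyond all orders in $1/\ell$.

\medskip\noindent{\bf Superfluid:}
The linear stage and the zeroth order are the same for both boundary conditions. The superfluid is therefore born with the same profile $\vartheta$, and the same winding number, in each run. But \eqref{U1bc} is replaced by $U_1|_{z=0}=-\partial_x\vartheta$, so the current does not decay. It drives $\partial_t\rho=-\partial_xJ$, and secular terms appear at second order. They signal the hydrodynamic relaxation to the linear phase seen in \cite{LSZ}.

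\medskip\noindent{\bf Slow quenches:}
Now let $\tau_Q=c\ln(1/\eta)$, and let noise of amplitude $\eta$ act while $T_c$ is crossed. For a large fixed $c$, condensation takes place during the ramp, inside the interval of Proposition \ref{p2}. The rate $1/\tau_Q$ is $O(\ell^{-2})$, so the mode is followed adiabatically and $s(k)t$ is replaced by $\int_0^ts\,dt$. To leading order, \eqref{ell} becomes
\begin{equation}
\int_0^{t_*}\gamma\,dt=\ln(1/\eta),\qquad \ell^2=4\int_0^{t_*}\cD\,dt .
\end{equation}
During the nonlinear stage $\rho$ changes only at second order. Afterwards, by Proposition \ref{p3}(b,c), all points follow one driven homogeneous solution up to a time-independent phase. Any such phase profile again gives an exact solution. So \eqref{main} holds with $\beta$ evaluated at $\rho(t_*)$, and (C) is not needed at $\rho_f$. If $\gamma\simeq\gamma_1(1-T/T_c)$, then for large $c$
\begin{equation}\label{KZ}
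\beta\simeq\beta_c,\qquad \ell\simeq2\sqrt{\cD_c}\left[\frac{2\tau_Q\ln(1/\eta)}{\gamma_1}\right]^{1/4}.
\end{equation}
This has the KZM exponent and the logarithm of \cite{CGL}.

\section{Trapped gauge field \& winding numbers}\label{statistics}

From now on, averages are taken in the limiting law \eqref{main}.

\medskip\noindent{\bf Gauge invariant meaning:}
The states \eqref{ground} are related by gauge transformations, but the change of $A_x$ during the quench is physical. Initially $A_x=0$, and $A_t$ vanishes at the horizon. Hence
\begin{equation}
\partial_x\theta=\int dt\,F_{tx}\big|_{z=1},
\end{equation}
and $G(r)/|O|^2$ is the average of a horizon Wilson loop of width $r$ that spans the quench. At the boundary, $a_t$ passes from $\rho_f$ to $\mu$ as a function of $\tau$. So at fixed $\tau_Q$ and leading order, $\int dt\,\partial_xa_t=(\rho_f-\mu)\partial_xt_0$ and
\begin{equation}
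\int dt\,F_{tx}\big|_{z=0}=\partial_x\big(\arg Z-\tilde\beta\ln|Z|\big),\qquad \tilde\beta=\beta-\frac{\rho_f-\mu}{\gamma}.
\end{equation}
The formulas below, with $\beta$ replaced by $\tilde\beta$, thus also describe the time-integrated electric field in the ring itself.

\medskip\noindent{\bf Gauge field:}
Eq.~\eqref{main} gives $a_x=\Im[(1-i\beta)\,\partial_xZ/Z]$. At a given point $\partial_xZ$ is independent of $Z$. Its variance is $\kappa^2=-\partial_r^2C(0)$, which equals $\ell^{-2}$ for $L\gg\ell$. Put $\bar a=\kappa\sqrt{1+\beta^2}$. The variable $y=|Z|^2$ has density $e^{-y}$, and at fixed $y$ the field $a_x$ is Gaussian with variance $\bar a^2/2y$. Therefore
\begin{equation}\label{Pa}
P(a_x)=\int_0^\infty dy\,e^{-y}\sqrt{\frac{y}{\pi\bar a^2}}\;e^{-ya_x^2/\bar a^2}=\frac{\bar a^2}{2(a_x^2+\bar a^2)^{3/2}} .
\end{equation}
This is Rice's law for the phase gradient of Gaussian noise \cite{Rice}, widened by $\sqrt{1+\beta^2}$. It has $\langle|a_x|\rangle=\bar a$. Its variance diverges logarithmically, because of points where $Z$ nearly vanishes.

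\medskip\noindent{\bf Winding number:}
Since $\ln|Z|$ is periodic, $W=\oint d\theta/2\pi$ is the winding number of $Z$. This justifies, in the present limit, the assumption of a Gaussian order parameter made in \cite{Weir}. We use Theorem 1 of \cite{BF} (see also \cite{LEH}). For a smooth stationary complex Gaussian process with real covariance $C$, it states that the change of the argument over a length $L$ has mean zero and variance
\[
\int_{-L}^L(L-|r|)K(r)\,dr,\qquad K=\tfrac12(\partial_r^2\ln C)\ln(1-C^2).
\]
Here $K$ has period $L$, so the integral is $L\int_0^LK\,dr$. Integrating by parts,
\begin{equation}\label{var}
\sigma^2(W)=\frac{L}{4\pi^2}\int_0^L\frac{(\partial_rC)^2}{1-C^2}\,dr\simeq
\begin{cases}\dfrac{\zeta(3/2)}{8\pi^{3/2}}\dfrac L\ell\approx0.0586\,\dfrac L\ell,& L\gg\ell,\\[10pt]
e^{-2\pi^2\ell^2/L^2},& L\ll\ell .\end{cases}
\end{equation}
The first limit follows by expanding $(1-C^2)^{-1}$ in powers of $C^2$, and the second by keeping $n=0,\pm1$ in \eqref{cov}. For a long ring, \eqref{Pa} and \eqref{var} combine into a relation that does not contain the noise amplitude:
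\begin{equation}\label{ratio}
\frac{L\langle|a_x|\rangle}{\sigma^2(W)}=\frac{8\pi^{3/2}}{\zeta(3/2)}\sqrt{1+\beta^2}.
\end{equation}

In \cite{LSZ}, $L=50$ and the condensate appears at $t\approx50$. With the critical value $\cD_c\approx0.07$ \cite{AKL}, Eqs.~\eqref{ell} and \eqref{var} give $\ell\approx3.7$ and $\sigma^2(W)\approx0.8$. The reported value is $0.8116$. This checks only the order of magnitude, since those runs end at $0.8\,T_c$ and $\ell$ is not large.

\section{Two-point function at all distances}\label{twopoint}

As in \cite{LSZ}, $G(r)$ is the average over runs of $O(r)^*O(0)$. Put $\nu=(1+i\beta)/2$. Up to a constant phase, \eqref{main} says that $O/|O|=g(Z)$ with $g(Z)=Z|Z|^{-2\nu}$.

Functions of $Z$ with unit charge have the orthonormal basis
\[
h_n(Z)=Z\,L_n^{(1)}(|Z|^2)/\sqrt{n+1},\qquad n\ge0,
\]
where $L^{(1)}_n$ is a Laguerre polynomial. Each $h_n$ is proportional to the Wick product of $n+1$ factors $Z$ and $n$ factors $Z^*$. Wick's theorem therefore gives
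\[
\langle h_n(Z(r))^*h_m(Z(0))\rangle=\delta_{nm}C(r)^{2n+1}.
\]
The coefficients of $g$ are
\begin{equation}
\langle h_n^*g\rangle=\frac1{\sqrt{n+1}}\int_0^\infty dy\,y^{1-\nu}L_n^{(1)}(y)e^{-y}=\frac{\Gamma(2-\nu)\,(\nu)_n}{n!\sqrt{n+1}},
\end{equation}
with $(\nu)_n$ the rising factorial. Hence
\begin{equation}\label{series}
\frac{G(r)}{|O|^2}=\sum_{n\ge0}c_n\,C(r)^{2n+1},\qquad c_n=|\Gamma(2-\nu)|^2\frac{(\nu)_n(\nu^*)_n}{n!\,(n+1)!}.
\end{equation}
Since $|\Gamma(2-\nu)|^2=\pi(1+\beta^2)/[4\cosh(\pi\beta/2)]$, this is \eqref{G}. It holds for every $L/\ell$. The $c_n$ are positive, and they sum to one because $|g|=1$. So $G$ is positive and decreases on $0\le r\le L/2$, as $C$ does.

\medskip\noindent{\bf Long distances:}
From \eqref{series}, $c_0C\le G/|O|^2\le c_0C+C^3$. On a long ring,
\begin{equation}
\frac{G(r)}{|O|^2}\simeq\frac{\pi(1+\beta^2)}{4\cosh(\pi\beta/2)}\,e^{-r^2/2\ell^2},\qquad \ell\ll r\ll L .
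\end{equation}
The prefactor is about $0.13$ at $\beta=\beta_c$, against $\pi/4$ at $\beta=0$. The decay is Gaussian, although $\sigma^2(W)$ grows linearly with $L$. Treating the phase as a Brownian motion would give an exponential instead.

\medskip\noindent{\bf Short distances:}
For large $n$, $c_n=(1+\beta^2)/(4n^2)+O(n^{-3})$, while $1-C^2\simeq\kappa^2r^2$ for small $r$. Summing the series,
\begin{equation}
\frac{G(r)}{|O|^2}=1-\frac{1+\beta^2}{2}\,\kappa^2r^2\ln\frac1{\kappa r}+O(\kappa^2r^2).
\end{equation}
The quadratic law of \cite{LSZ} remains true as $r\to0$ at fixed $\eta$. It does not survive at fixed $r/\ell$, because \eqref{Pa} has infinite variance. The initial fall takes place over the length $1/\bar a$, which is about $0.3\,\ell$ for a long ring near $T_c$.

\medskip\noindent{\bf Fixed winding number:}
Ref.~\cite{LSZ} sorts the runs by $W$. Let $\hat G(r)$ be the average of $O(x+r)^*O(x)$ over $x$ in one run, and let $G_W$ be its mean at fixed $W$. The correlation between functions of two jointly Gaussian vectors is at most their largest linear correlation \cite[Ch.~10]{Janson}. For the pairs $(Z(x),Z(x+r))$ at two positions, this bound decays as a Gaussian in the separation. So at fixed $r/\ell$,
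\begin{equation}
\sum_WP(W)\,|G_W(r)-G(r)|^2\le\mathrm{Var}\,\hat G(r)=|O|^4\,O(\ell/L).
\end{equation}
On a long ring, \eqref{G} thus holds in a typical single run, and in every sector with $P(W)\gg\ell/L$.

\section{Concluding remarks}\label{conclusion}

We have determined the random phase left in a holographic superconducting ring by a quench with weak noise. The Neumann condition makes every phase profile an exact equilibrium, so the profile present at condensation is kept. Its law depends only on $\beta$ and $\ell$, and both come from one quasinormal mode of the normal state. This replaces the short-distance relation of \cite{LSZ} by the closed form \eqref{G} and gives the distribution \eqref{Pa}.

Two limitations remain. For quenches that end before condensation, we have proved (C) only in an interval below $T_c$. We have not checked it at $0.8\,T_c$, where it is a question about the linear equation \eqref{qnm}. Also, the expansion parameter $\ell^{-2}$ is only logarithmically small in $\eta$, so corrections may be visible in simulations. Eq.~\eqref{ratio} offers a direct test, as does comparing \eqref{main} with the linear evolution of the same seeds.

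\appendix
\section{Proofs of Propositions \ref{p2} and \ref{p3}}

Norms are those of $L^2(0,1)$, and $K$ now denotes constants. With $p=\Phi'$ or $p=U'$, each equation that we need has the form
\begin{equation}\label{tr}
2\partial_tp=(fp)'+2iAp+S,
\end{equation}
with $A$ real. Put $\|p\|_*^2=\int(1+z)|p|^2dz$. Integration by parts gives the redshift estimate
\begin{align}
\frac{d}{dt}\|p\|_*^2&=-\tfrac12|p(0)|^2-\tfrac12\int(1+3z^2+2z^3)|p|^2+\Re\int(1+z)p^*S\nonumber\\
&\le-\tfrac14\|p\|_*^2+2\|p\|\,\|S\|.\label{red}
\end{align}

In the linearized problems $S$ is built from integrals of $p$, so it is a compact operator. In part (c) we add the single variable $2U(1)-U(0)$, whose time derivative is $-2\int\psi^2U$. A compact perturbation of the generator does not change the essential growth bound of a semigroup \cite[IV.2, V.3]{EN}, and this bound is negative by \eqref{red}. So in each linear problem the spectrum in a half-plane $\Re s>-\epsilon$ consists of finitely many eigenvalues of finite multiplicity, and the rest of the solution decays exponentially. It suffices to examine eigenvalues.

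\begin{lem}\label{hor}
Let $p$ be a bounded solution of \eqref{tr} for all real $t$. Put $M(z)=\sup_{t,\,\zeta\ge z}|p(t,\zeta)|$. If $|S(t,z)|\le K\int_z^1M$, then $p=0$.
\end{lem}

\begin{proof}
Along the rays $dz/dt=-f/2$ we have $dp/dt=(-\frac32z^2+iA)p+S/2$. Followed backwards, a ray moves towards the horizon and reaches $z\ge\frac12$ in a bounded time. The damping factor is therefore integrable, uniformly over rays. Integrating from $t=-\infty$ gives $M(z)\le K\int_z^1M$. Gronwall's inequality gives $M=0$.
\end{proof}

The same integral along rays shows that eigenfunctions with $\Re s=0$ have bounded $p$.

\medskip\noindent{\bf Proof of Proposition \ref{p2}:}
Multiply \eqref{qnm} by $s^*\chi^*$, integrate, and take the real part:
\begin{equation}
|s|^2|\chi(1)|^2=-(\Re s)\int\chi^*(H_\rho+k^2)\chi .
\end{equation}
A growing mode needs $H_\rho+k^2$ to have a negative direction, so $k^2=O(\rho-\rho_c)$.

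At $\rho=\rho_c$ and $k=0$ there is no growing mode. If $\Re s=0$ and $s\ne0$, then $\chi(1)=0$, and $\chi=0$ by Lemma \ref{hor}. At $s=0$ the only eigenfunction is $\chi_c=\psi_ce^{-i\int v_{\rho_c}}$. A Jordan block would require $\int\chi_c^*\chi_c'=0$, whereas $2\int\chi_c^*\chi_c'=\psi_c(1)^2(1-i\beta_c)\neq0$. So $s=0$ is simple, and a gap separates it from the rest of the spectrum.

The generator depends on $\rho$ and $k^2$ through bounded operators. For small $\rho-\rho_c$ and $k^2$, only this eigenvalue can therefore become unstable, and it is analytic in both. Projecting \eqref{qnm} on $\chi_c$ gives, to first order,
\begin{equation}\label{pert}
s\,\psi_c(1)^2(1-i\beta_c)=\frac{2(\rho-\rho_c)}{\rho_c}\int fv_{\rho_c}^2\psi_c^2-k^2\int\psi_c^2 .
\end{equation}
Thus $\gamma>0$ for $\rho$ slightly above $\rho_c$, and $\partial\,\Re s/\partial k^2<0$ on the whole unstable band. This proves (C) and \eqref{betac}.\qed

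\medskip\noindent{\bf Proof of Proposition \ref{p3}:}
Consider homogeneous fields with $A_x=0$, and take $\cF$ per unit length. Use \eqref{gauss} to express $E$ and $A_t$ through $\Phi$ at fixed $\rho$. Since $\int E\,\delta E=\int A_t\,\delta E'$, Eq.~\eqref{eP} reads $2\partial_t\Phi'=-\delta\cF/\delta\Phi^*$. This and \eqref{cons} give
\begin{equation}\label{flux}
\frac{d\cF}{dt}=-2|\partial_t\Phi(1)|^2,\qquad \partial_tE(1)=-2\,\Im[\Phi(1)^*\partial_t\Phi(1)].
\end{equation}

\emph{Part (b).} By \eqref{squares}, the quadratic part of $\cF$ is
\[
\cF_2=\int\left(f\psi^2|\delta w'|^2+\tfrac12\delta E^2\right)\ge0 .
\]
By \eqref{gauss} it vanishes only on real multiples of $i\Phi_s$. Along the linearized flow $d\cF_2/dt=-2|\partial_t\delta\Phi(1)|^2$, which excludes growing modes.

For a purely oscillating mode, $\cF_2$ is periodic and non-increasing, hence constant. By \eqref{flux}, $\partial_t\delta\Phi$ and $\partial_t\delta E$ then vanish at the horizon, as does $\partial_t\delta A_t$. Integrating in from the horizon bounds all three by $K\int_z^1M$, with $M$ formed from $p=\partial_t\delta\Phi'$. Lemma \ref{hor} gives $\partial_t\delta\Phi=0$.

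A stationary perturbation is a critical point of $\cF_2$, so it is a multiple of $i\Phi_s$. A Jordan solution $it\Phi_s+y(z)$ would have constant $\cF_2$ but nonzero flux $2\psi(1)^2$. So zero is a simple eigenvalue, and all others have $\Re s<0$.

\emph{Part (c).} Let $U\propto e^{s\tau}$ and $Q=\int(f|U'|^2+2\psi^2|U|^2)>0$. Multiplying the equation by $U^*$ gives $2s\int U^*U'+s|U(0)|^2=-Q$, so $s\neq0$. Multiplying by $s^*$ and taking the real part gives $|s|^2|U(1)|^2=-Q\,\Re s$. Hence $\Re s\le0$. Equality would give $U(1)=0$, and then $U=0$ by Lemma \ref{hor}.

\emph{Part (a).} About the normal state the nonlinearity is a bounded cubic map of $p\in L^2$, and the linear flow grows at most as $e^{\gamma t}$. Since $3\gamma>\gamma$, Duhamel's formula for $\Phi-e^{s_0\tau}\chi$, integrated from $\tau=-\infty$, is a contraction in the norm $\sup_{\tau\le\tau_0}e^{-3\gamma\tau}\|\partial_z(\cdot)\|$ when $\tau_0$ is sufficiently negative. This constructs $\Phi_H$. Since $\chi(1)\ne0$, Eq.~\eqref{flux} shows that its free energy is strictly below that of the normal state.

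Next we show that the orbit is precompact. The bound on $\cF$ controls $\|E\|$. It also controls $\|\Phi\|$, because $|\Phi(z)|^2\le\cF\int_0^zd\zeta/f$. With $S=-(z+iE)\Phi$ and $\sup|\Phi|^2\le2\|\Phi\|\|p\|$, we get $\|S\|\le K\|p\|^{1/2}$. So \eqref{red} bounds $\|p\|$ for all time, and the solution is global. The derivative $p'$ obeys \eqref{tr} with an extra damping term $f'p'$ and the source $f''p-2iEp+S'$, which is now bounded in $L^2$. So $\|p'\|$ is bounded too, and the same holds for higher derivatives.

On the limit set $\cF$ is constant. By \eqref{flux}, each solution in that set has constant $\Phi(1)$ and $E(1)$. Compare it with one of its time translates. The differences of $\Phi$, $E$ and $A_t$ vanish at the horizon, so Lemma \ref{hor} applies to the difference of $\Phi'$. The solution is therefore stationary. Up to a constant phase it solves \eqref{static} with real $\psi$, and $\psi\not\equiv0$ because of its free energy.

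It remains to exclude nodes. By \eqref{static}, $\phi^2$ is convex. It has a double zero at $z=1$, so it is non-increasing. Then $(\phi'^2)'=2\psi^2(\phi^2)'/f\le0$, which gives $|\phi|\le\rho(1-z)$. Hence
\[
-\partial_zf\partial_z+z-\phi^2/f\ \ge\ -\partial_zf\partial_z+z-fv_\rho^2 .
\]
For $\rho<\rho_e$ the second eigenvalue on the right is positive. The zero mode $\psi$ of the left side must then be its ground state, so it has no node. By Proposition \ref{p1} the nodeless solution is unique.

The orbit thus approaches the circle $\{e^{i\alpha}\Phi_s\}$. By (b), this circle is an exponentially stable fixed point modulo $U(1)$. The velocity along the circle then decays exponentially as well, and $\Phi_H$ converges exponentially to one of its points.\qed

\begin{thebibliography}{99}
\bibitem{Kibble} T.~W.~B.~Kibble, J. Phys. A {\bf 9} (1976) 1387.
\bibitem{Zurek} W.~H.~Zurek, Nature {\bf 317} (1985) 505.
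\bibitem{HHH} S.~A.~Hartnoll, C.~P.~Herzog and G.~T.~Horowitz, Phys. Rev. Lett. {\bf 101} (2008) 031601.
\bibitem{Sonner} J.~Sonner, A.~del Campo and W.~H.~Zurek, Nature Commun. {\bf 6} (2015) 7406, arXiv:1406.2329.
\bibitem{Xia} C.-Y.~Xia and H.-B.~Zeng, \emph{Winding up a finite size holographic superconducting ring beyond Kibble-Zurek mechanism}, arXiv:2009.00435.
\bibitem{LSZ} Z.-H.~Li, H.-Q.~Shi and H.-Q.~Zhang, \emph{Holographic topological defects in a ring: role of diverse boundary conditions}, JHEP {\bf 05} (2022) 056, arXiv:2111.15230.
\bibitem{Period} Z.-H.~Li and H.-Q.~Zhang, \emph{Periodicities in a multiply connected geometry from quenched dynamics}, arXiv:2111.05568.
\bibitem{Junction} Z.-H.~Li, H.-F.~Li and H.-Q.~Zhang, \emph{Kibble-Zurek mechanism and current-phase relation in a holographic Josephson junction}, arXiv:2607.16804.
\bibitem{CGL} P.~M.~Chesler, A.~M.~Garc\'ia-Garc\'ia and H.~Liu, Phys. Rev. X {\bf 5} (2015) 021015.
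\bibitem{KYG} K.~Kawasaki, M.~C.~Yalabik and J.~D.~Gunton, Phys. Rev. A {\bf 17} (1978) 455; A.~J.~Bray, \emph{Theory of phase ordering kinetics}, arXiv:cond-mat/9501089.
\bibitem{BP} A.~J.~Bray and S.~Puri, Phys. Rev. Lett. {\bf 67} (1991) 2670; H.~Toyoki, Phys. Rev. B {\bf 45} (1992) 1965.
\bibitem{DPC} S.~K.~Das, S.~Puri and M.~C.~Cross, \emph{Nonequilibrium dynamics of the complex Ginzburg-Landau equation. I. Analytical results}, arXiv:cond-mat/0103364.
\bibitem{Weir} D.~J.~Weir and R.~J.~Rivers, \emph{Fluxoid formation: size effects and non-equilibrium universality}, arXiv:1105.2349; D.~J.~Weir et al., \emph{Gaussianity revisited: exploring the Kibble-Zurek mechanism with superconducting rings}, arXiv:1302.7296.
\bibitem{Kuramoto} Y.~Kuramoto, \emph{Chemical Oscillations, Waves, and Turbulence}, Springer (1984).
\bibitem{BHMR} S.~Bhattacharyya, V.~E.~Hubeny, S.~Minwalla and M.~Rangamani, JHEP {\bf 02} (2008) 045.
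\bibitem{TWZ} Y.~Tian, X.-N.~Wu and H.~Zhang, \emph{Free energy, stability, and dissipation in dynamical holography}, arXiv:1912.01159.
\bibitem{Yu} S.~Yu, \emph{Exact holographic superfluid at the Bogomolny point: transport, large charge, and R\'enyi entropies}, arXiv:2610.40371.
\bibitem{Wang} Y.-Q.~Wang et al., \emph{Excited states of holographic superconductors}, arXiv:1910.07734.
\bibitem{AKL} I.~Amado, M.~Kaminski and K.~Landsteiner, \emph{Hydrodynamics of holographic superconductors}, arXiv:0903.2209.
\bibitem{Kanno} S.~Kanno and J.~Soda, \emph{Stability of holographic superconductors}, arXiv:1007.5002.
\bibitem{Rice} S.~O.~Rice, Bell Syst. Tech. J. {\bf 27} (1948) 109.
\bibitem{BF} J.~Buckley and N.~Feldheim, \emph{The winding of stationary Gaussian processes}, arXiv:1606.08208.
\bibitem{LEH} P.~Le Doussal, Y.~Etzioni and B.~Horovitz, J. Stat. Mech. (2009) P07012.
\bibitem{Janson} S.~Janson, \emph{Gaussian Hilbert Spaces}, Cambridge University Press (1997).
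\bibitem{EN} K.-J.~Engel and R.~Nagel, \emph{One-Parameter Semigroups for Linear Evolution Equations}, Springer (2000).
\end{thebibliography}

\end{document}
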